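# Phenotypic clusters along an environmental gradient: how many, and how far from the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equilibria of a population structured by space and by a phenotypic trait, subject to dispersion, mutations of size $\varepsilon$, local competition and quadratic selection along an environmental gradient. In simulations such populations split into phenotypic clusters, which has been attributed to the boundary of the habitat or to the smallness of mutations. For steep gradients we prove that the boundary creates the clusters and that the mutations decide how far they extend. On the whole line, the Gaussian cline is the only equilibrium. In a long bounded habitat, clusters fill a boundary layer whose depth has the exact order $|\ln\varepsilon|^{3/2}$. As $\varepsilon\to0$, a habitat of length $L$ carries a number of emergent traits of exact order $L^{4/3}$, with mean spacing of order $d^{-1/3}$ at distance $d$ from the boundary.

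## 1. Introduction

### 1.1 The model and motivations

A population living along an environmental gradient may follow the local optimum continuously, forming a cline. It may also break into separate phenotypic clusters, and this second outcome has been proposed as a route to speciation [7]. We examine the alternative for

$$
\begin{cases}
-\partial_{xx}n-\varepsilon^2\partial_{\theta\theta}n=n\,\big(r-(x-\theta)^2-\rho(x)\big)&\text{in }\Omega\times\Omega,\\
\rho(x)=\int_\Omega n(x,\theta)\,d\theta&\text{in }\Omega,\\
\partial_\nu n=0&\text{on }\partial(\Omega\times\Omega),
\end{cases}\tag{E}
$$

where $\Omega=\,]0,L[$. Here $n(x,\theta)$ is the density of individuals with trait $\theta$ at position $x$. The two Laplace terms describe dispersion and mutations, and $\rho$ describes local competition.

This is the model of Léculier and Mirrahimi [13] with local dispersion, the growth rate $r-g(\theta-bx)^2$, and traits ranging over the local optima. We have rescaled it, so that our $r$, $L$, $\varepsilon$ stand for their $r/(b\sqrt g)$, $(gb^2)^{1/4}|\Omega|$, $\varepsilon/b$.

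For $\Omega=\mathbb R$ and $r>\sqrt{1+\varepsilon^2}$ there is an explicit solution, the *cline*:

$$\bar n=\bar\rho\,\Gamma(x-\theta),\qquad \bar\rho=r-\sqrt{1+\varepsilon^2},$$

where $\Gamma$ is the centred Gaussian density of variance $\sqrt{1+\varepsilon^2}$. In a bounded habitat, on the other hand, the population concentrates on particular traits as $\varepsilon\to0$. How many such traits does a long habitat support? Are they a boundary effect? How far from the boundary do they survive a positive mutation rate?

### 1.2 The state of the art

Doebeli and Dieckmann [7] observed clusters along a gradient in simulations. Polechová and Barton [18] argued that they result from the edges of the habitat or from small mutational effects. Leimar, Doebeli and Dieckmann [14] showed that the shape of the competition kernel matters. The Gaussian kernel is a borderline case already without spatial structure [17].

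The model was derived from a stochastic process in [6]. Steady states exist by [4], or by the degree argument of [12] used in [13]. For two habitats there are at most two emergent traits [16]. For continuous space, [13] obtains a constrained Hamilton–Jacobi equation, monomorphism under weak selection, and polymorphism under strong fragmentation. That paper points out that the explanation of [18] lacks analytical support, and that the state behind the fronts of [2] has not been characterized. Perturbations of the cline are constructed in [3]. I know of no earlier estimate of the number of clusters in a long habitat.

The exponent $4/3$ has a precedent in information theory. Abbott and Machta [1] predicted it for the number of atoms of the optimal input of an amplitude-constrained Gaussian channel. The lower bound is proved in [10] and an exact counting law in [9]; see also [20]. Lemma 9 below is related in spirit to the localized Fourier identity of [9]. The channel problem is a concave maximization with a unique solution and has no counterpart of mutation. No variational principle or uniqueness is known for (E), and we use none of these results.

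Three other ideas are borrowed. Analyticity as a cause of discreteness appears in [11], and counting atoms by complex analysis in [8]. The use of a positive definite kernel together with the multiplier $1-1/p$ is familiar from the nonlocal Fisher–KPP equation [5].

### 1.3 The assumptions and the notations

We assume

$$1<r\le r_0,\tag{H}$$

where $r_0\in\,]1,2[$ is an absolute constant provided by the proof. In the original parameters, the gradient is steep: it is within a fixed factor of the value at which the cline disappears. The number $r$ is fixed, while $L$ and $\varepsilon$ vary independently.

We write

$$N(\theta)=\int_\Omega n\,dx,\qquad d(x)=\operatorname{dist}(x,\partial\Omega),\qquad I_x=[x-d(x)^{1/3},\,x+d(x)^{1/3}].$$

As in [13], $\lambda(\theta)=\lambda(\theta,\rho)$ is the principal Neumann eigenvalue of $-\partial_{xx}+(x-\theta)^2-r+\rho$ on $\Omega$. Thus $-\lambda$ is the invasion fitness of the trait $\theta$.

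### 1.4 The results and the strategy

In the three theorems below, $c,C,\varepsilon_0>0$ depend only on $r$.

**Theorem 1.** *There is $r_0>1$ such that, under (H), every positive solution of (E) with $\varepsilon\le\varepsilon_0$ and $L\ge C$ has the following properties, where $d=d(\theta)$.*

1. [Clusters near the boundary] *If $C\le d\le c|\ln\varepsilon|^{3/2}$, then $I_\theta$ contains at least $c\,d^{2/3}$ points at which $N\ge c$. Any two of them are separated by a point at which $N\le\exp(-\varepsilon^{-1/3})$.*
2. [A cline in the interior] *If $d\ge C|\ln\varepsilon|^{3/2}$, then $|N(\theta)-\bar\rho|\le e^{-c\,d^{2/3}}$.*

*Moreover, for $\Omega=\mathbb R$ and $\varepsilon\le\varepsilon_0$, the cline is the only positive solution with bounded $\rho$.*

In particular, a long habitat carries at least $c|\ln\varepsilon|^2$ clusters, and all clusters lie within distance $C|\ln\varepsilon|^{3/2}$ of the boundary. The second result counts the emergent traits.

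**Theorem 2.** *Assume (H) and fix $L\ge C$. Every limit, in the sense of measures, of positive solutions of (E) as $\varepsilon\to0$ has the form $\sum_{i=1}^P\rho_i(x)\,\boldsymbol\delta_{\theta_i}$, with distinct $\theta_i$, nonzero $\rho_i$, and*

$$c\,L^{4/3}\le P\le C\,L^{4/3}.$$

*If $d=d(\theta)\ge C$, the number of emergent traits in $I_\theta$ lies between $c\,d^{2/3}$ and $C\,d^{2/3}$, and one of them lies within $C\,d^{-1/3}$ of $\theta$.*

So there is no limiting similarity: coexisting traits come arbitrarily close to one another in long habitats. Both theorems follow from the next estimates.

**Theorem 3.** *Assume (H), $\varepsilon\le\varepsilon_0$ and $L\ge C$. Let $n$ be a positive solution of (E), and let $d=d(x)$.*

1. [Bounds] *We have $\rho\le r$, $N\le C/\varepsilon$, and $cN(\theta)\le\|n(\cdot,\theta)\|_{L^2}\le CN(\theta)$.*
2. [Flatness] *If $d\ge C$, then*
$$|\rho(x)-\bar\rho|\le e^{-cd^{2/3}},\qquad |N(x)-\bar\rho|\le\varepsilon^{-2}e^{-cd^{2/3}},\qquad \int_{|\theta-x|\le Cd^{-1/3}}N\,d\theta\ge c\,d^{-1/3}.$$
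3. [Non-flatness] *If $C\le d\le c|\ln\varepsilon|^{3/2}$, there is $y$ with $|y-x|\le Cd^{1/3}$ and $\lambda(y)\ge e^{-Cd^{2/3}}$.*

**Remark.** The constant $r_0$ is not computed. The case of large $r$ remains open, as do nonlocal dispersion and the time-dependent problem. For $\varepsilon>0$ we bound the number of clusters in the boundary layer only from below.

Here is the heuristic picture. Suppose the traits form a comb with local frequency $k$. Dispersion smooths the comb, and the resulting ripple of the fitness has size $e^{-3k^2/4}$. For constant $k$ the fitness would be *lowest* on the teeth, so such a comb could be invaded. A varying frequency shifts the phase of the ripple by $\frac38(k^3)'$, and this shift must be an odd multiple of $\pi$. Hence $k^3$ grows linearly with $d$. Mutations erase the comb once the ripple is a power of $\varepsilon$, that is, when $k^2$ is of order $|\ln\varepsilon|$.

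The proof reduces (E) to a one-dimensional system whose errors are quadratic in the deviation from the cline. We then show that this deviation cannot be touched by a barrier whose slope gives the wrong phase. Sliding two such barriers yields items 2 and 3 of Theorem 3.

### 1.5 Outline of the paper

Section 2 deduces Theorems 1 and 2 from Theorem 3. Section 3 contains a priori bounds, and Section 4 the reduction. Section 5 analyses the touching points. Section 6 proves Theorem 3 and the uniqueness on the line. Appendix A treats the zeros of $\lambda$.

## 2. Qualitative properties of the population density

The first lemma is proved in Appendix A.

**Lemma 1.** *Let $L\ge1$, $0\le\rho\le r$, $y\in\Omega$, $R\ge2$ and $\lambda(y)>0$. Put $\Xi=R^2+|\ln\min(1,\lambda(y))|$. In $[y-R,y+R]$, the function $\lambda$ has at most $C\Xi$ zeros. For $t\ge1$, the subset of this interval where $|\lambda|\le e^{-t\Xi}$ has measure at most $CRe^{-ct}$.*

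**Lemma 2.** *We have $\lambda\ge-C\varepsilon^{2/3}$ on $\overline\Omega$, and $N\le\exp(-\varepsilon^{-1/3})$ wherever $\lambda\ge\varepsilon^{1/3}$.*

*Proof.* Let $\psi^\theta$ be the normalized eigenfunction. Since $\lambda\le C$ on $\overline\Omega$, we have $\int(x-\theta)^2(\psi^\theta)^2\le C$, so $\lambda$ is uniformly Lipschitz. The operator $-\partial_{xx}-\varepsilon^2\partial_{\theta\theta}+(x-\theta)^2-r+\rho$ annihilates the positive function $n$, so its quadratic form is nonnegative. Testing it with $\psi^{\theta_0}(x)$ times a bump of width $\varepsilon^{2/3}$ around $\theta_0$ gives the first claim.

The function $N_2=\|n(\cdot,\theta)\|_{L^2}$ satisfies Neumann conditions and

$$\varepsilon^2N_2N_2''\ge\varepsilon^2\int n\,\partial_{\theta\theta}n\,dx\ge\lambda N_2^2 .$$

If $\lambda(\theta_0)\ge\varepsilon^{1/3}$, then $\lambda\ge\varepsilon^{1/3}/2$ within distance $c\varepsilon^{1/3}$. Comparison with a hyperbolic cosine gives $N_2(\theta_0)\le C\varepsilon^{-1}\exp(-c\varepsilon^{-1/2})$. ∎

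*Proof of Theorem 1, items 1 and 2.* Item 2 follows from item 2 of Theorem 3.

For item 1, apply Lemma 1 at the point $y$ given by Theorem 3, with $R=Cd^{1/3}$. Then $\Xi\le Cd^{2/3}$. For a large constant $t$, we have $|\lambda|>e^{-t\Xi}$ on at least half of $I_\theta$. If $d\le c|\ln\varepsilon|^{3/2}$ with $c$ small, then $e^{-t\Xi}\ge\varepsilon^{1/3}$. By Lemma 2, $N\le\exp(-\varepsilon^{-1/3})$ on that half.

Cut $I_\theta$ into equal intervals of length about $Cd^{-1/3}$. Each contains a point where $N\ge c$, and at least half of them contain a point where $N\le\exp(-\varepsilon^{-1/3})$. Choose a point of the first kind in every second one of these. ∎

*Proof of Theorem 2.* For fixed $L$, integrating (E) in $\theta$ bounds $\rho$ in $W^{2,\infty}$. Hence $\rho$ and $\lambda$ converge uniformly along a subsequence. By Lemma 2, the limit of $N$ is supported in the zero set of the limit of $\lambda$.

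Item 3 of Theorem 3 passes to the limit. Lemma 1 then gives at most $Cd^{2/3}$ zeros in $I_\theta$. Applied with a constant $R$, it also gives at most $C$ zeros in $\{d\le C\}$. The integral bound in item 2 passes to the limit too, and provides an emergent trait within $Cd^{-1/3}$ of $\theta$. Summing over a cover by intervals $I_\theta$ with bounded overlap shows that $P$ is comparable to $\int_0^Ld(\theta)^{1/3}d\theta$. ∎

## 3. Regularity results and the boundary layer

Put $\beta=1+\varepsilon^2$ and $\delta=r/\sqrt\beta-1$. Dilate $x$ and $\theta$ by $\beta^{3/4}$, keep the same names, and set

$$z=(x-\theta)/\beta,\qquad \xi=x-z=\theta+\varepsilon^2z .$$

Then $\beta(\partial_{xx}+\varepsilon^2\partial_{\theta\theta})=\partial_{zz}+\varepsilon^2\partial_{\xi\xi}$. After multiplying $n$ and $\rho$ by constants $1+O(\varepsilon^2)$, the equation becomes

$$(H-\varepsilon^2\partial_{\xi\xi})n+(\rho(\xi+z)-\delta)\,n=0,\qquad \rho(x)=\int n(x-\xi,\xi)\,d\xi,\tag{3.1}$$

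where $H=-\partial_{zz}+z^2-1$. The cline becomes $\delta G(z)$, with $G$ the standard Gaussian density.

From now on $\delta$ is small, and $\varepsilon$ and $1/L$ are small depending on $\delta$. Until Section 6.3, constants do not depend on $\delta,\varepsilon,L$. We write $\omega$ for any quantity that depends only on $\delta$ and tends to $0$ with it. The case $\Omega=\mathbb R$ is included, with $d\equiv\infty$ and no boundary terms.

Integration in $\theta$ (against cut-offs if $\Omega=\mathbb R$) gives $-\beta\rho''\le\rho(1+\delta-\rho)$. Hence $\rho\le1+\delta$.

**Lemma 3.** *Let $m(\xi)=n|_{z=0}$. Then $m(\xi')\le Ce^{C|\xi-\xi'|/\varepsilon}m(\xi)$, the integrals of $m$ over unit intervals are bounded, and $m\le C/\varepsilon$. Moreover,*

$$n+|\partial_zn|+\varepsilon|\partial_\xi n|\le Cm(\xi)e^{-z^2/2+C|z|},\qquad n\ge c\,m(\xi)e^{-z^2/2-C|z|}\ \text{ if }|z|\le1/\varepsilon .$$

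*Proof.* Reflect $n$ evenly across the sides of the domain. In the variables $(x,\theta/\varepsilon)$, the Harnack inequality and the gradient estimate hold uniformly on balls of radius $1/(1+|z|)$. Together with $\rho\le2$, this gives the claims on $m$. It also shows that $m(\xi)$ and $m(\theta)$ are interchangeable in the two remaining bounds.

For the upper bound we use Agmon's method. Multiply (3.1) by $e^{2\Phi}n$, where $\Phi=\frac12(|z|-A)_+^2-A|\xi-\xi_0|/\varepsilon$. If $\Omega=\mathbb R$, approximate $\Phi$ by weights decreasing linearly at infinity. There is no boundary term, so

$$\iint\big(z^2-2-(|z|-A)_+^2-A^2\big)e^{2\Phi}n^2\le0 .$$

For a large constant $A$ this gives $\iint e^{2\Phi}n^2\le C\iint_{|z|\le2A}e^{2\Phi}n^2\le C\varepsilon\,m(\xi_0)^2$. The local estimates turn it into the pointwise bound.

For the lower bound, put $y=|x-\theta_0|$ and work on $\{y>A,\ |\theta-\theta_0|<\varepsilon\}$. There the zeroth-order coefficient is positive, and

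$$e^{-y^2/2-Ay}\cos\big(\pi(\theta-\theta_0)/2\varepsilon\big)$$

is a subsolution with nonpositive outward derivative for $x\in\partial\Omega$. Since $n\ge c\,m(\theta_0)$ on $\{y=A\}$, the comparison principle concludes. ∎

In particular $N(\theta)$ and $\|n(\cdot,\theta)\|_{L^2}$ are comparable to $m(\theta)$. This proves item 1 of Theorem 3.

Let $\chi$ be a cut-off supported in $\Omega$ and equal to $1$ where $d\ge1$. Write

$$\tilde n=\chi(x)\chi(\theta)\,n=\delta\big(p(\xi)G(z)+\phi(z,\xi)\big),\qquad \phi(\cdot,\xi)\perp G .$$

Let $\mathcal B$ be the result of applying the operator in (3.1) to $\tilde n$. For $d=d(\xi)\ge2$, Lemma 3 shows that $\delta p$ is comparable to $m$ and that $\varepsilon|p'|\le Cp$. Also $\mathcal B$ is supported in $\{|z|\ge d-1\}$. Projection on $G$ gives

$$\delta\|G\|_2^2\,\varepsilon^2p''=\int(\rho-\delta)\,\tilde nG\,dz+O\big(\delta p\,e^{-d^2+Cd}\big).\tag{3.2}$$

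The next lemma shows that a dense cluster at the boundary empties a belt of traits next to it.

**Lemma 4.** *Let $\ell=\sqrt{3\ln(1/\delta)}$. There is $C_1$ such that $p\le e^{-1/\sqrt\varepsilon}$ on $\{C_1\le d\le\ell-C_1+2\}$, and such that $p$ has bounded integrals over the unit intervals of $J:=\{d>\ell-C_1\}$.*

*Proof.* Test the nonnegative quadratic form with $e^{-x^2/2}$ times a bump in $\theta\in[0.4,0.6]$. On this interval $\theta^2-2\theta/\sqrt\pi<-1/4$, so we obtain $\int\rho\,e^{-x^2}dx\ge c$. By Lemma 3, $\int_0^Cm\ge c$. Hence $\rho(x)\ge c\,e^{-x^2/2-Cx}$ for $x\le\ell$, and similarly at the other end.

Keep only the points with $d(x)$ near $2d(\xi)/3$ in the integral of $\rho\tilde nG$ in (3.2). This gives

$$\varepsilon^2p''\ge\big(c\,e^{-d^2/3-Cd}-C\delta-Ce^{-d^2+Cd}\big)p\qquad(3\le d\le\ell).$$

For large $C_1$, the bracket exceeds $\delta$ on $\{C_1-1\le d\le\ell-C_1+3\}$. Since $p\le C/(\varepsilon\delta)$, the first claim follows by comparison.

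Near $J$ we have $\varepsilon^2p''\ge-C\delta p$. On a unit interval $I\subset J$, Lemma 3 improves this to $\varepsilon^2p''\ge\delta p\,(c\int_Ip-C)$. Let $X=\sup_I\int_Ip$, which is finite. Testing with a bump equal to $1$ on $I$ gives $cX^2\le C(X+1)$. ∎

## 4. Reduction to a one-dimensional system

Let $S_t$ be the convolution with the Gaussian density of variance $t/4$, whose Fourier multiplier is $e^{-t\zeta^2/8}$. The kernel of $S_4$ is $G$, and that of $S_2$ is $G^2/\|G\|_2^2$. Put $d_J=\operatorname{dist}(\cdot,J^c)$, $\varsigma=\varepsilon/\sqrt\delta$, and

$$\mu=p\,\mathbf 1_J\,dx,\qquad \nu=\mu-dx,\qquad v(x)=\int_J(pG+\phi)(x-\xi,\xi)\,d\xi-1,\qquad f=S_2v .$$

For a function $h$ we write $[h](x)=\sup_y|h(y)|e^{-10|x-y|}$.

**Proposition 1.** *There are a kernel $\kappa$ with $\int|\kappa|e^{40|y|}dy\le C$ and a constant $C_0$ such that the following system* (R) *holds.*

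* (R1) *$\nu=\sigma+\delta\kappa*\sigma$. The function $v$ is bounded, and $\mu$ and $|\sigma|$ have bounded mass on unit intervals.*
* (R2) *$v=S_4\sigma+\mathcal N$, with $|\mathcal N|\le C\delta[v]\big([v]+[S_{5/4}\sigma]\big)+\omega e^{-d_J}$.*
* (R3) *On $J_0=\{d_J>C_0\}$ we have $\varsigma^2p''=(f-q)p$ and $\varsigma|p'|\le Cp$, with $|q|\le C\delta[v]^2+\omega e^{-d_J}$.*

*Proof.* **The exterior terms.** Lemmas 3 and 4 give $|v|\le C$ and, on $\Omega$,

$$\rho=\delta(1+v)+\rho_e,\qquad 0\le\rho_e\le Ce^{-d^2/2+Cd}+\delta^2e^{-d_J}.\tag{4.1}$$

Indeed, $\rho_e$ collects the traits with $d(\xi)\le C_1$, the empty belt, and the cut-off errors. The cut-off in $\theta$ acts only where $|z|\ge\varepsilon^{-2}(d(\xi)-1)$. Therefore

$$(H-\varepsilon^2\partial_{\xi\xi})(pG+\phi)=-\delta v\,(pG+\phi)+\mathcal B_1,\qquad \mathcal B_1=(\mathcal B-\rho_e\tilde n)/\delta,$$

and for $d(\xi)\ge2$,

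$$|\mathcal B_1|\le Cp\Big(e^{-z^2/2-d(x)^2/2+C|z|+Cd(x)}+\delta^2e^{-z^2/4-d_J(x)}\Big).$$

Write $\|h\|_A=\sup_ze^{A|z|}|h|$, for a fixed $A\le50$. We have $|z|+d(x)\ge d(\xi)$. Minimizing the exponents gives $-d(\xi)^2/4$ in this norm, and $-d(\xi)^2/3$ after multiplication by $G$. Since $e^{-\ell^2/3}=\delta$, for a large $C_0$ we get

$$\|\mathcal B_1\|_A\le\omega p\,e^{-d_J}\ \text{ if }d\ge\ell/2,\qquad \Big|\int\mathcal B_1G\,dz\Big|\le\delta\omega p\,e^{-d_J}\ \text{ if }d_J\ge C_0-1.\tag{4.2}$$

In particular $\varepsilon^2|p''|\le\omega p$ for $d\ge\ell/2$. The Riccati equation for $\varepsilon p'/p$ then gives $\varepsilon|p'|\le p/2$ for $d\ge\ell/2+1$, since otherwise $p'/p$ would blow up within a distance $O(\varepsilon)$.

**The orthogonal part.** Let $\Pi$ be the projection onto $G^\perp$, and let

$$\mathcal R=\int_0^\infty e^{-tH}\Pi\,e^{t\varepsilon^2\partial_{\xi\xi}}dt .$$

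Mehler's formula and the spectral gap give $\|e^{-tH}\Pi h\|_A\le Ce^{-2t}\|h\|_A$. Suppose that $F$ is supported in $\{d\ge\ell/2+1\}$ and $\|F\|_A\le p\,h$, with $\ln h$ being $20$-Lipschitz. Then $\|\mathcal RF\|_A\le Cp\,h$ on that set, because the heat flow in $\xi$ multiplies the weight $ph$ by at most $2e^t$.

Multiply the equation for $\phi$ by a cut-off $\chi_1(\xi)$ rising from $0$ to $1$ as $d$ goes from $\ell/2+1$ to $\ell/2+2$. The commutator has norm $O(\varepsilon p)$ and is supported where $d_J=0$. One application of $\mathcal R$ gives, for $d\ge\ell/2+2$,

$$\|\phi\|_{40}\le Cp\big(\delta[v]+\omega e^{-d_J}\big).\tag{4.3}$$

A second application gives

$$\|\phi+\delta\mathcal R(\chi_1v\,pG)\|_{30}\le Cp\big(\delta^2[v]^2+\omega e^{-d_J}\big).\tag{4.4}$$

Projecting on $G$ and using (4.2) and (4.3), we obtain the equation in (R3). Its Riccati form gives $\varsigma|p'|\le Cp$.

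**The density.** Integrate (4.4) over $\xi\in J$ at fixed $x$. Replace $\chi_1p$ by $\mu$ and extend the integral to $\mathbb R$, at a cost $O(\delta e^{-d_J})$. Translations in $\xi$ become translations in $x$, so

$$v=S_4\nu-\delta\int_0^\infty e^{t\varepsilon^2\partial_{xx}}(T_t-T_\infty)\,dt+O\big(\delta^2[v]^2+\omega e^{-d_J}\big),$$

where $T_t(x)=\iint e^{-tH}(x-\xi,y-\xi)\,G(y-\xi)\,v(y)\,dy\,d\mu(\xi)$.

Put $\tau=\tanh t$. Mehler's kernel is

$$e^{-tH}(a,a')=\big(\pi(1-e^{-4t})\big)^{-1/2}\exp\Big(-\frac\tau4(a+a')^2-\frac{(a-a')^2}{4\tau}\Big).$$

Completing the square in $\xi$ gives

$$T_t(x)=\int k_t(x-y)\,\big(S_{4/(1+2\tau)}\mu\big)\Big(y+\frac{\tau(x-y)}{1+2\tau}\Big)\,v(y)\,dy .$$

Here $k_t$ is a Gaussian with bounded mass and variance. For $t\ge1$, all these parameters differ from their limits by $O(e^{-2t})$.

Since $4/(1+2\tau)\ge4/3>5/4$, we may write $S_{4/(1+2\tau)}\mu=1+S_{4/(1+2\tau)-5/4}S_{5/4}\nu$. The constant $1$ produces a convolution $\kappa*v$ with the stated moment. The other term is $O([v][S_{5/4}\nu])$. Inverting $1+\delta\kappa*$ by a Neumann series gives (R1) and (R2). ∎

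We measure the deviation from the cline by

$$g=S_3\sigma .$$

When $\delta,\omega,\varsigma\to0$, the system (R) formally becomes the *linear system*

$$\sigma=\nu=\mu-dx,\qquad v=S_4\nu,\qquad f=S_6\nu\ge0\ \text{ and }\ f\mu=0\ \text{ on }J_0.\tag{R$_0$}$$

Here $J$ is a line or a half-line, and $\mu\ge0$ is supported in $\overline J$ with bounded mass on unit intervals.

We record two consequences of (R3). First, both systems satisfy, for smooth rapidly decreasing $\eta$,

$$f\ge-\bar q\ \text{ on }\mathbb R,\qquad \Big|\int\eta f\,d\mu\Big|\le\int\bar q\,(|\eta|+|\eta'|+|\eta''|)\,d\mu.\tag{4.5}$$

Here $\bar q=C(\delta[v]^2+e^{-d_J}+\varsigma^{2/3})$ for (R), and $\bar q=C\mathbf 1_{\{d_J\le C_0+1\}}$ for (R$_0$). To get the first bound for (R), test the nonnegative form $\int\varsigma^2\varphi'^2+(f-q)\varphi^2$ with a bump of width $\varsigma^{2/3}$, and use that $f$ is Lipschitz. To get the second, cut $\eta$ off near $\partial J_0$ and integrate by parts twice.

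Second, put $u=\ln p$ and $T(x)=\int_{J_0}e^{-3|x-y|}u'(y)^2dy$. On any unit interval $I\subset J_0$,

$$|p-1|\le|S_3\nu|+C(\sqrt T+T+e^{-d_J}),\qquad \int_I(p-1)^2\le C\int_I\big((S_3\nu)^2+T+e^{-d_J}\big).\tag{4.6}$$

Indeed, Cauchy–Schwarz and the mass bound give $|\sqrt{p(x)}-\sqrt{p(y)}|\le Ce^{2|x-y|}\sqrt{T(x)}$ in $J_0$. Hence $p\le C(1+T)$, and averaging in $y$ against the kernel of $S_3$ gives the first bound. If $T\le1$ somewhere on $I$, we square it. Otherwise we use $\int_Ip^2\le C\sup_Ip\le C\int_IT$.

## 5. Local analysis of the reduced system

### 5.1 Gaussian calculus

For $\eta=e^{sx-x^2/w}$ and $l=(1+t/2w)^{-1}$, completing the square gives

$$S_t\eta=\sqrt l\,e^{lts^2/8}\eta^l,\qquad S_t(\eta h)(x)=S_t\eta(x)\,(S_{lt}h)\big(l(x+ts/4)\big).\tag{5.1}$$

The first identity holds for complex $s$. For $-2w<t<0$ it gives the preimage of $\eta$ under $S_{-t}$.

For $w\ge12$, put

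$$\gamma_y(x)=e^{-(x-y)^2/w},\qquad \hat h(y,\zeta)=\int\gamma_y\,e^{-i\zeta x}h\,dx,\qquad \langle h\rangle_y=\int\gamma_y^{1/2}|h|\,dx .$$

Fourier inversion gives $|h(y)|\le\int|\hat h(y,\zeta)|d\zeta$. Applying (5.1) to $\gamma_ye^{-i\zeta x}$, forwards and backwards, we get for $0\le t\le4$

$$|\widehat{S_th}|\le2e^{-t\zeta^2/8+C\zeta^2/w}\langle h\rangle,\qquad |\hat h|\le2e^{t\zeta^2/8+C\zeta^2/w}\langle S_th\rangle.\tag{5.2}$$

In the rest of this section $w=k$ is large. Since $S_6\sigma=f-S_2\mathcal N$, the same computation gives, for $t=3,4$,

$$|\widehat{S_t\sigma}|\le Ce^{C\zeta^2/k}\min\Big\{\sqrt k\,e^{-t\zeta^2/8},\ e^{(6-t)\zeta^2/8}\langle f\rangle+e^{(4-t)\zeta^2/8}\langle\mathcal N\rangle\Big\}.\tag{5.3}$$

### 5.2 Contacts

Let $M\ge10$ and $W\in[Mk,2Mk]$. Put

$$Y=e^{-3k^2/8},\qquad \eta_j(x)=e^{sx-jx^2/W^2},\qquad \eta=\eta_1 .$$

**Definition.** Let $\mathcal E$ be a function with $g^2\le\mathcal E\le C$. It has a *contact at $0$*, of level $k$, slope $s$ and constant $B$, if

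$$\int_{-W}^W\eta_0\,\mathcal E\ge Y^2/B,\qquad \int_{\mathbb R}\eta_{1/2}\,\mathcal E\le BY^2 .$$

Contacts at other points are defined by translation.

For (R$_0$) we allow $|s|\le S$, with any fixed $S\ge1$. For (R) we assume $|s|\le1/10$ and put $S=1$. The level $k$ is large depending on $S,M,B$. Constants in $e^{Ck}$ and in $o(\cdot)$ may depend on $S,M,B$, whereas $C_S$ depends only on $S$ and $B$. Some statements need the condition

$$\text{the system is (R}_0\text{)},\qquad\text{or}\qquad \varsigma\le e^{-3k^2}\ \text{and}\ |s|\le1/(2M).\tag{$*$}$$

At a contact at $0$, define

$$\mathfrak a=\min\big(1,\,Y\eta_{1/2}^{-1/2}\big)^{1/3},$$

and write $h\prec\mathfrak a^j$ if $|h|\le e^{Ck}\mathfrak a^j$ on $\mathbb R$. We have $\mathfrak a\ge e^{-Ck^2}$. The function $\ln\mathfrak a$ is Lipschitz with constant $\frac13(|s|/2+1/M)$, which is at most $1/10$ for (R).

The contact gives $\int_x^{x+1}g^2\le C\mathfrak a(x)^6$, hence $\langle g\rangle\prec\mathfrak a^3$. At a bounded distance outside $J$ we have $|g|\ge1/2$, so $\mathfrak a\ge c$ on $J^c$. Consequently $\mathbf 1_{\{d_J\le C_0+1\}}\prec\mathfrak a^9$ in both systems, and $e^{-d_J}\prec\mathfrak a^9$ for (R).

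Two rules will be used repeatedly. Since $\eta\,\mathfrak a^6\le Y^2e^{-x^2/2W^2}$, and $\mathfrak a=e^{-k^2/8+o(k^2)}$ for $|x|\le k^{7/4}$,

$$e^{Ck}\int\eta\,\mathfrak a^6e^{x^2/8W^2}\big(\mathfrak a^{1/4}+\mathbf 1_{\{|x|>k^{7/4}\}}\big)dx=o(Y^2).\tag{5.4}$$

The same holds with $dx$ replaced by a translate of $\mu$. Next, for $K\ge0$ and bounded $F\ge0$,

$$\int\eta_{3/4}\,K*F\le C\Big(\int Ke^{(2+|s|+s^2)|y|}dy\Big)\Big(\int\eta_{1/2}F+e^{-W^2}\|F\|_\infty\Big).\tag{5.5}$$

To see this, use $\eta_{3/4}(x)\le\eta_{1/2}(y)e^{(2+|s|)|x-y|}$ when $|x-y|\le W^2$, and bound the rest crudely.

**Lemma 5.** *At a contact, $S_t\sigma\prec\mathfrak a^t$ and $S_t\nu\prec\mathfrak a^t$ for $1\le t\le3$, and $\mathcal N\prec\mathfrak a^{17/4}$. Under $(*)$ we also have $\langle f\rangle\prec\mathfrak a^6$, $v\prec\mathfrak a^4$ and $\bar q\prec\mathfrak a^8$.*

*Proof.* Define $k_y\le Ck$ by $\mathfrak a(y)=e^{-k_y^2/8}$. Bound $\widehat{S_t\sigma}(y,\zeta)$ by (5.2), using $\langle g\rangle$ for $|\zeta|\le k_y$ and $\langle\sigma\rangle\le C\sqrt k$ otherwise. Integration in $\zeta$ gives $S_t\sigma\prec\mathfrak a^t$. By (R1), the same holds for $\nu$.

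By (R2), $|v|\le|S_1g|+C\delta[v]+\omega e^{-d_J}$. Taking the supremum of $|v|/\mathfrak a^3$ and absorbing the middle term gives $v\prec\mathfrak a^3$. Then (R2) gives $\mathcal N\prec\mathfrak a^{3+5/4}$.

Now assume $(*)$. For (R) we have $\mathfrak a^8\ge e^{-2k^2}\ge\varsigma^{2/3}$. Thus $\bar q\prec\mathfrak a^6$ in both systems. With $\gamma=\gamma_y^{1/2}$, (4.5) gives

$$\langle f\rangle_y\le-\int\gamma f\,d\nu+e^{Ck}\mathfrak a(y)^6,\qquad \int\gamma f\,d\nu=\int g\,S_3(\gamma\nu)+\int\mathcal N\,S_2(\gamma\nu).$$

By (5.1), in which $1-l=O(1/k)$, the last two integrals are at most $e^{Ck}\mathfrak a(y)^6$ in absolute value. Hence $\langle f\rangle\prec\mathfrak a^6$.

Finally, integrate (5.3) with $t=4$, splitting again at $k_y$. This gives $S_4\sigma\prec\mathfrak a^4$, and so $v\prec\mathfrak a^4$ and $\bar q\prec\mathfrak a^8$. ∎

Let $\nu_h$ and $\mu_h$ be the translates of $\nu$ and $\mu$ to the right by $h$. Put

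$$Q(h)=\int\eta f\,d\nu_h,\qquad \mathcal G=\eta^{1/2}g,\qquad \mathcal C(\tau)=\int\mathcal G(x)\,\mathcal G(x+\tau)\,dx .$$

**Lemma 6.** *At a contact, for $|h|\le S+1$,*

$$\big|Q(h)-e^{sh/2}\,\mathcal C(3s/4-h)\big|\le C_S(M^{-1}+\delta)\,Y^2 .$$

*Proof.* **A Bernstein inequality.** We claim that for $j=1,2$ and $3-k^{-2}\le t\le3$,

$$\int_{|x|\le2k^{7/4}}\eta_{3/4}\,|\partial^jS_t\nu|^2\le C_Sk^{2j}Y^2.\tag{5.6}$$

Take a smooth bump $\chi_2$ equal to $1$ on $[-5,5]$, and put $\Lambda=\chi_2(\cdot/k)*G$. Let $\Psi$ be the kernel with multiplier $(i\zeta)^je^{(3-t)\zeta^2/8}\Lambda(\zeta)$.

On any fixed horizontal line, this entire multiplier and its second derivative have $L^1$ norms $O(k^{j+1})$ and $O(k^{j-1})$. Hence $\int|\Psi|e^{A|y|}dy\le C_Ak^j$ for every $A$.

The complementary multiplier $(i\zeta)^je^{-t\zeta^2/8}(1-\Lambda)$ is $O(e^{-k^2})$ in $W^{2,1}$, as one sees by separating $|\zeta|\le3k$ from $|\zeta|\ge3k$. Therefore $\partial^jS_t\sigma=\Psi*g+O(e^{-k^2})$. Now (5.6) follows from (R1), Cauchy–Schwarz and (5.5).

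**The identity.** We have $Q(h)=\int g\,S_3(\eta\nu_h)+\int\mathcal N\,S_2(\eta\nu_h)$. By (5.1), Lemma 5 and (5.4), the second integral is $o(Y^2)$, because $17/4+2=6+1/4$. The part $|x|>k^{7/4}$ of the first integral is $o(Y^2)$ as well.

Put $\tau=3s/4-h$. For $|x|\le k^{7/4}$, (5.1) gives

$$S_3(\eta\nu_h)(x)=(1+o(1))\,e^{3s^2/8}\,\eta(x)\,(S_{3l}\nu)\big(x+\tau+e(x)\big).$$

Here $3-3l\le5/W^2$, and $e$ is affine with $|e(x)|\le2(|x|+S)/W^2$.

Replace the last factor by $S_3\nu(x+\tau)$. By the fundamental theorem of calculus in $x$ and $t$, and (5.6), the error in $L^2(\eta\,dx)$ is at most $C_S(k/W+k^2/W^2)Y\le C_SY/M$. Replacing $S_3\nu$ by $g$ costs $C_S\delta Y$, by (5.5).

It remains to note that, on this range,

$$e^{3s^2/8}\eta(x)=(1+o(1))\,e^{sh/2}\,\eta(x)^{1/2}\eta(x+\tau)^{1/2}.$$

The part $|x|>k^{7/4}$ of $\mathcal C(\tau)$ is $o(Y^2)$ by (5.4). ∎

### 5.3 Forbidden slopes

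The first result holds at all levels, with no relation between $k$ and $\varepsilon$. Put

$$\mathcal E_\varsigma=g^2+\varsigma^2u'^2\,\mathbf 1_{J_0}.$$

**Lemma 7.** *If $M$ is large and $\delta$ is small, then for (R) the function $\mathcal E_\varsigma$ has no contact of large level with slope $0$ and constant $15$.*

*Proof.* Lemma 6 gives $Q(0)=\int\eta g^2+O\big((M^{-1}+\delta)Y^2\big)$.

Let $\chi_3$ be a cut-off supported in $J_0$ and equal to $1$ where $d_J\ge C_0+1$. By (R3),

$$\int\chi_3\eta\,(f-q)(p-1)=-\varsigma^2\int\chi_3\eta\,u'^2-\varsigma^2\int(\chi_3\eta)'\,u'(p-1).$$

We compare the left side with $Q(0)$. All terms supported in $\{d_J\le C_0+1\}$, or carrying the factor $e^{-d_J}$, are $o(Y^2)$ by (5.4). The region $|x|>W^2$ is negligible, and elsewhere our weights vary by a bounded factor on unit intervals.

Next, $[v]^2\le Ce^{-20|\cdot|}*g^2+2[\mathcal N]^2$. So (5.4) and (5.5) give $\int\chi_3\eta|q|\,d|\nu|\le C\delta Y^2+o(Y^2)$.

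Finally, $|\eta'|\le C\eta_{3/4}/W$. By (4.6) and (5.5), the term containing $\eta'$ is at most

$$\frac CW\int_{J_0}\eta_{3/4}\,\varsigma^2\big(u'^2+(p-1)^2\big)\le\frac{CY^2}W .$$

Altogether $\int\eta\,\mathcal E_\varsigma\le C(M^{-1}+\delta)Y^2$. This contradicts $\int\eta\,\mathcal E_\varsigma\ge Y^2/(15e)$. ∎

Under $(*)$, the deviation $g$ oscillates at a single frequency. Let $|y|\le Ck$. Then $\mathfrak a(y)=e^{-k^2/8+O(k)}$, and (5.3) and Lemma 5 give

$$|\hat g(y,\zeta)|\le Ye^{Ck}\Big(e^{-k\,\left||\zeta|-k\right|/4}+e^{-k^2/32}\,\mathbf 1_{\{|\zeta|\le k\}}\Big).\tag{5.7}$$

**Lemma 8.** *Suppose that $g^2$ has a contact at $0$ of slope $0$, and that $(*)$ holds. Then there is $y$ with $|y|\le Ck$ and $f(y)\ge e^{-Ck}Y^2$.*

*Proof.* There is $y_0\in[-W,W]$ with $|g(y_0)|\ge Y/k$. By (5.7), the frequencies $|\zeta|\ge k+C$ contribute $o(Y/k)$ to its inversion formula. So does the term with $\mathcal N$ in (5.3) at the other frequencies. Hence $\langle f\rangle_{y_0}\ge e^{-Ck}Y^2$.

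Since $\langle f\rangle\prec\mathfrak a^6$, the region $|x-y_0|\ge Rk$ contributes at most $Y^2e^{Ck+CRk-R^2k/4}$ to $\langle f\rangle_{y_0}$. For a large constant $R$ we thus find $y$ within $Rk$ of $y_0$ with $|f(y)|\ge e^{-Ck}Y^2$. The sign is positive, because $f\ge-\bar q$ and $\bar q\prec\mathfrak a^8$. ∎

The next lemma is the rigorous form of the phase condition of Section 1.4.

**Lemma 9.** *Suppose that $g^2$ has a contact and that $(*)$ holds. Then there are $\Delta=\Delta(S,M,B)$ and a probability measure $\mathfrak m$ on $[k-\Delta,k+\Delta]$ such that*

$$\int\cos(3s\zeta/4)\,d\mathfrak m(\zeta)\le-e^{3s^2/8}+C_S(M^{-1}+\delta).$$

*Proof.* Let $1/k'=1/k-1/(2W^2)$, and put

$$\mathcal G_1(x)=\frac{\mathcal G(x)}{\sqrt{\pi k'}}\int_{|y|\le MW}e^{-(x-y)^2/k'}dy .$$

The upper contact bound gives $\|\mathcal G-\mathcal G_1\|_2\le C_SY/M$. Each function $e^{-(x-y)^2/k'}\eta^{1/2}$ in this integral equals $e^{O(k)}\gamma_{y'}$ with $y'=O(k)$. So the Fourier transform of $\mathcal G_1$ obeys the bound (5.7). For large $\Delta$, its $L^2$ norm outside $\{\left||\zeta|-k\right|\le\Delta\}$ is $o(Y)$.

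Also $Y^2/(eB)\le\mathcal C(0)\le BY^2$. Plancherel's theorem therefore provides $\mathfrak m$ such that, for all $\tau$,

$$\mathcal C(\tau)=\mathcal C(0)\Big(\int\cos(\tau\zeta)\,d\mathfrak m+O(C_S/M)\Big).$$

By (4.5), Lemma 5 and (5.4),

$$Q(h)-Q(0)=\int\eta f\,d\mu_h-\int\eta f\,d\mu\ge-o(Y^2).$$

Take $h=3s/4-\pi/k$. Lemma 6 yields

$$\mathcal C(3s/4)\le e^{3s^2/8}\,\mathcal C(\pi/k)+C_S(M^{-1}+\delta)Y^2 .$$

Since $\cos(\pi\zeta/k)=-1+o(1)$ on the support of $\mathfrak m$, the claim follows. ∎

## 6. Proof of the main estimates

### 6.1 The linear system

Consider translates of solutions of (R) with $\delta,\omega,\varsigma\to0$. Along a subsequence, $\mu$ converges vaguely, and $g,v,f$ converge locally uniformly. In the limit $f\mu=0$ on $J_0$, by (R3). Also $f\ge0$ on $J_0$, by the nonnegativity of the form used for (4.5). So the limit solves (R$_0$).

**Lemma 10.** *For every $\gamma>0$ there is $X$ such that, if $\delta,\omega,\varsigma\le1/X$, then $\int_x^{x+1}\mathcal E_\varsigma\le\gamma$ wherever $d_J(x)\ge X$.*

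*Proof.* Let $\nu$ solve (R$_0$) with $J=\mathbb R$, and let $\chi=\mathbf 1_{[-R,R]}$. Then

$$\int g\,S_3(\chi\nu)=\int\chi f\,d\nu=-\int\chi f\le0 .$$

Hence $\int_{-R}^Rg^2\le C\int|g|\,e^{-(|x|-R)^2/4}dx$. This shows first that $g\in L^2$, and then that $g=0$. So $\nu=0$.

By compactness, $g$ and $f$ are small in the stated region. For a bump $\varphi$, the equation $\varsigma^2(u''+u'^2)=f-q$ gives

$$\varsigma^2\int\varphi^2u'^2\le2\int\varphi^2|f-q|+4\varsigma^2\int\varphi'^2,$$

which is small too. ∎

Write $E(x)=\int_x^{x+1}g^2$.

**Lemma 11.** *For a solution of* (R$_0$) *with $J=\,]0,\infty[$, the function $E$ does not decay exponentially at $+\infty$.*

*Proof.* Suppose that $s_0=\liminf_{x\to\infty}\big(-x^{-1}\ln E(x)\big)$ is positive.

**Case 1: $s_0=\infty$.** Take $\eta=e^{sx}$ with $s\ge1$. All integrals converge, and (5.1) gives exactly $Q(h)=e^{sh/2}\mathcal C(3s/4-h)$. Since $\mathcal C$ is even, $Q(3s/2)=e^{3s^2/4}Q(0)$.

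Let $F=\int_{C_0}^\infty e^{sx}f\,dx$. By (R$_0$),

$$Q(0)\le-F+Ce^{C_0s},\qquad Q(3s/2)\ge-F-Ce^{C_0s}.$$

Thus $F\le Ce^{C_0s}$ for all $s\ge1$, which forces $f=0$ on $]C_0,\infty[$. This is impossible, because $f$ is analytic and tends to $-1$ at $-\infty$.

**Case 2: $s_0<\infty$.** Fix a small $\gamma>0$. Let $X\to\infty$ along a sequence on which $\ln E(X/2)=-s_0X/2+o(X)$. Put

$$W^2=\frac X{4\gamma},\qquad \Phi(x)=(s_0+\gamma)x-\frac{x^2}{4W^2},\qquad Z(a)=\int_{|x-a|\le W}e^\Phi g^2 .$$

Then $\ln Z(a)\le\gamma a-\gamma a^2/X+o(|a|+X)$, and $\ln Z(X/2)\ge\gamma X/4-o(X)$. So a maximum point of $Z$ satisfies $a=X/2+o(X)$ and $\ln Z(a)=\gamma X/4+o(X)$.

Define $k$ by $Y^2=Z(a)e^{-\Phi(a)}$. Then $k^2\sim2s_0X/3$, and $s=\Phi'(a)\to s_0$. Summing the bound $Z\le Z(a)$ over intervals of length $W$ shows that $g^2$ has a contact at $a$ with slope $s$ and constant $5$. We used $2\sum_{j\ge0}e^{-j^2/4}<5$.

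The ratio $W/k$ tends to $(3/(8\gamma s_0))^{1/2}$. So we may take $M$ as large as we wish by choosing $\gamma$ small. Lemma 9, with $S=s_0+1$ and $\delta=0$, gives $e^{3s_0^2/8}\le1+C_S/M$. This is false for large $M$. ∎

**Lemma 12.** *Given $k_*$ and $A$, there is $X$ with the following property. Suppose that $\delta,\omega,\varsigma\le1/X$ and, after translation, $J=\,]0,L'[$ with $L'\ge4X$. Then there are $k_0\in[k_*,X]$ and $0\le x_1<x_2\le X$ such that*

$$x_2-x_1\ge Ak_0^2,\qquad E\le e^{-k_0^2}\ \text{ on }[x_1,L'-X],\qquad E(x_2)\ge e^{-5k_0^2}.$$

*Proof.* Otherwise, take counterexamples with $X\to\infty$ and pass to a solution of (R$_0$) on the half-line. Its function $E$ is positive, by analyticity, and tends to $0$ at $+\infty$, by Lemma 10.

Let $y_j$ be the last point where $E=e^{-4^j}$. If $y_{j+1}-y_j\le A4^j$ for all large $j$, then $E$ decays exponentially, contrary to Lemma 11. So the reverse inequality holds for arbitrarily large $j$.

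For such a $j$, take $k_0^2=4^j-1$, $x_1=y_j$ and $x_2=y_{j+1}$. The required bounds on $E$ hold with room to spare. They pass to the approximating solutions, by local convergence on a bounded set and by Lemma 10 on the rest. This is a contradiction. ∎

### 6.2 Barriers

We now fix the constants. Choose $M$ and an upper bound for $\delta$ so that Lemma 7 applies and so that the error in Lemma 9 is at most $1/2$ for $S=1$, $B=15$. Put $s_*=\min(1/\Delta,1/(20M))$. Choose $k_*$ large enough for these two lemmas and for the next one, with $s_*k_*\ge100$.

Under $(*)$, Lemma 9 shows that for (R),

$$g^2\text{ has no contact with }\ k\ge k_*,\quad B\le15,\quad |s|\le s_*,\quad 3sk/4\in2\pi\mathbb Z.\tag{6.1}$$

Indeed, the cosine would be positive on the support of $\mathfrak m$.

Given an apex $x_0$, a height $h_0$ and $\alpha>0$, define

$$k(x)=(h_0-\alpha|x-x_0|)_+^{1/3},\qquad \Phi=\tfrac34k(x)^2,\qquad Z(a)=\int_{|x-a|\le Mk(a)}e^\Phi\mathcal E .$$

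**Lemma 13.** *Let $k_0\ge k_*$ and $\alpha\le s_*k_0$. Suppose that $\int_x^{x+1}\mathcal E\le e^{-k_0^2}$ within distance $1$ of the support of $k(\cdot)$, and that $Z\ge1$ at some point where $k(\cdot)\ge k_0$.*

*Then $\mathcal E$ has a contact at some point $a$, of level $k\in[k_0,h_0^{1/3}]$, slope $0$ and constant $5e^{\alpha^2M^2}$. If $|a-x_0|\ge16\alpha M^2k$, it is also a contact of the same level with slope $\pm\alpha/(2k)$ and constant $5$.*

*Proof.* At every height up to $h_0$, the hypothesis gives $Z<1$ wherever $k_0/2\le k(\cdot)\le k_0$. Raise the height from $(k_0/2)^3$ until the maximum of $Z$ on $\{k(\cdot)\ge k_0/2\}$ first equals $1$. Let $a$ be a maximum point, and put $k=k(a)>k_0$ and $W=Mk$. Translate $a$ to $0$.

For $|x|\le4Mk^2$ we have $k(x)/k\in[0.9,1.1]$. Hence $\int e^\Phi\mathcal E\le1$ on every interval of length $W$ in this range. The range $|x|\ge3Mk^2$ contributes $o(Y^2)$ to $\int\eta_{1/2}\mathcal E$ for any $|s|\le s_*$.

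On the first range,

$$|\Phi(x)-\Phi(0)|\le\frac{\alpha|x|}k\le\alpha^2M^2+\frac{x^2}{4W^2}.$$

Summing over intervals of length $W$, and using $Z(0)=1$, gives the first contact.

For the second, take $s=\Phi'(0)=\pm\alpha/(2k)$. Away from the apex $|\Phi''|\le1/(4W^2)$, and at the apex $\Phi'$ drops by at most $2\alpha/k$. If the apex is at distance at least $16\alpha M^2k$, these facts and concavity give

$$sx-\frac{x^2}{4W^2}\le\Phi(x)-\Phi(0)\le sx .$$

We conclude in the same way. ∎

Finally, take $X$ large enough for Lemma 10 with $\gamma=e^{-k_*^2}$ and for Lemma 12 with $A=200/s_*$. Choose $r_0$ so that $\delta,\omega\le1/X$, and then $\varepsilon_0$ so that $\varsigma\le1/X$.

### 6.3 Proof of Theorem 3

Constants may now depend on $r$. The distances $d$ and $d_J$ differ by a constant on $J$.

**Proof of 2.** Let $d_J(x_0)$ be large. Apply Lemma 13 with

$$\mathcal E=\mathcal E_\varsigma,\qquad k_0=k_*,\qquad \alpha=1/M,\qquad h_0=\alpha\,(d_J(x_0)-X-1).$$

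Lemma 7 forbids the contact it would produce. So $Z(x_0)<1$, and therefore

$$\int_x^{x+1}\big(g^2+\varsigma^2u'^2\big)\le Ce^{-c\,d_J(x)^{2/3}}\qquad(x\in J_0).\tag{6.2}$$

Since $g$ is Lipschitz, $g$ and $S_3\nu$ satisfy a pointwise bound of the same form. So does $v$, by absorption in (R2) as in Lemma 5. Then (4.1) gives the bound on $\rho$.

By (4.6), $|p-1|\le C\varsigma^{-2}e^{-cd^{2/3}}$. Up to the cut-off error,

$$N(\theta)/\bar\rho=\int(pG+\phi)(z,\theta+\varepsilon^2z)\,dz .$$

With (4.3), this gives the bound on $N$.

For the last bound, let $\psi(x)=(1-x^2)(\sin x/x)^4$. Then $\psi\le\mathbf 1_{[-1,1]}$ and $\int\psi=\pi/6$. Its Fourier transform is bounded and supported in $[-4,4]$. Take $w=12$ in (5.2) and $K=c'd(y)^{1/3}$. We get

$$\Big|\int\psi(K(x-y))\,\gamma_y\,d\nu\Big|\le Ce^{CK^2}\langle S_3\nu\rangle_y=o(1/K)$$

if $c'$ is small. Hence $\mu([y-1/K,y+1/K])\ge1/(4K)$ for $d(y)\ge C$. Since $N$ is comparable to $\delta p$, item 2 is proved.

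**Proof of 3.** By symmetry we work in the left half of $J=\,]0,L'[$. Enlarging $C$, we may assume that the given point $x_0$ is large and satisfies $x_0\le(L'-X)/2$.

Take $k_0,x_1,x_2$ from Lemma 12. Choose

$$\alpha\in\tfrac{16\pi}3\mathbb N\cap[s_*k_0/2,\,s_*k_0],\qquad h_0=(4k_0)^3+\alpha(x_0-x_2),\qquad \mathcal E=g^2 .$$

The support of the barrier lies in $[x_1+1,L'-X-1]$, by the choice of $A$. Moreover $k(x_2)=4k_0$, so $Z(x_2)>1$. Lemma 13 gives a contact at some point $a$, of level $k\le Cx_0^{1/3}$.

If $x_0\le c|\ln\varepsilon|^{3/2}$ with $c$ small, then $(*)$ holds. The slope $s=\pm\alpha/(2k)$ satisfies $3sk/4\in2\pi\mathbb Z$, so it is forbidden by (6.1). Hence $|a-x_0|\le Ck$. By (6.2), $k\ge c\,x_0^{1/3}$, so $k$ is as large as we need.

Apply Lemmas 5 and 8 to the contact of slope $0$. They provide $y$ with $|y-x_0|\le Ck$ and

$$f(y)\ge e^{-Ck}Y^2,\qquad [v](y)^2+e^{-d_J(y)}\le e^{Ck}Y^{8/3}.$$

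Up to a factor $1+O(\varepsilon^2)$, $\lambda(y)$ is the lowest Neumann eigenvalue of

$$\mathcal H=-\beta\partial_{xx}+\beta^{-2}(x-y)^2-1+\rho-\delta .$$

Since $\rho\ge0$ and $d(y)$ is large, the second eigenvalue of $\mathcal H$ exceeds $1$. Temple's inequality [19, Theorem XIII.5] then says that, for a unit vector $\varphi$ in the domain with $\mathsf m=\langle\mathcal H\varphi,\varphi\rangle<1$, the lowest eigenvalue is at least $\mathsf m-\|\mathcal H\varphi\|^2/(1-\mathsf m)$.

Take $\varphi$ proportional to $\chi\,G(\cdot-y)$ and use (4.1). The lowest eigenvalue is at least

$$\delta f(y)-C\big([v](y)^2+\varepsilon^2+e^{-d_J(y)}\big)\ge e^{-Ck^2}.$$

This proves item 3. ∎

*End of the proof of Theorem 1.* If $\Omega=\mathbb R$, then $J=\mathbb R$ and the barrier in the proof of item 2 can be raised indefinitely. Hence $g=0$, and so $\sigma=\nu=0$. Absorption in (R2) gives $v=0$, and (4.3) gives $\phi=0$. Thus $n$ is the cline. ∎

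## Appendix A. The zeros of $\lambda$

*Proof of Lemma 1.* Put $x_-=\max(0,y-20R)$ and $x_+=\min(L,y+20R)$. For complex $\theta$ and $e$ with $|\theta-y|\le6R$ and $|e|\le1$, consider

$$-U''+\big((x-\theta)^2-r+\rho-e\big)U=0 .$$

Let $U_-$ and $U_+$ be nonzero solutions satisfying the Neumann condition at $0$ and at $L$ respectively.

Outside $[x_-,x_+]$ the potential has real part at least $1$. Hence

$$\operatorname{Re}\big(U_-'\overline{U_-}\big)(x_-)\ge\int_0^{x_-}\big(|U_-'|^2+|U_-|^2\big).$$

So $U_-(x_-)\neq0$. Near $x_-$ we have $|U_-''|\le CR^2|U_-|$, so $|U_-'(x_-)|^2$ is at most $CR^4$ times the last integral. Therefore $|U_-'(x_-)|\le CR^4|U_-(x_-)|$. The same holds for $U_+$ at $x_+$.

Normalize by $U_\pm(x_\pm)=1$. The Wronskian $D(\theta,e)$ of $U_-$ and $U_+$ is analytic, and Gronwall's lemma on $[x_-,x_+]$ gives $|D|\le e^{CR^2}$. For real $\theta$ it vanishes at $e=\lambda(\theta)$ whenever $|\lambda(\theta)|\le1$. Hence

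$$|D(\theta,0)|\le e^{CR^2}|\lambda(\theta)| .$$

At $\theta=y$, the quadratic form dominates $c\min(1,\lambda(y))\|\cdot\|_{H^1}^2$. Its Green function is therefore bounded by $C/\min(1,\lambda(y))$. At $(x_-,x_+)$ this Green function has modulus $1/|D(y,0)|$. Consequently $F=D(\cdot,0)/D(y,0)$ satisfies $F(y)=1$ and $|F|\le e^{C\Xi}$ on the disc $|\theta-y|\le6R$.

Jensen's formula now bounds the number of zeros in $|\theta-y|\le R$ by $C\Xi$. Cartan's minimum modulus theorem [15, Lecture 11] states that, for $0<\gamma<1$, such a function satisfies $\ln|F|\ge-C\Xi\ln(C/\gamma)$ in $|\theta-y|\le R$, outside discs whose radii add up to at most $\gamma R$. Taking $\gamma=Ce^{-ct}$ gives the measure estimate, which is trivial if this number exceeds $1$. ∎
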